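# One qubit reveals a multimode cavity and its quantum state

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the free evolution of one qubit determines a cavity with any finite number of modes, when neither the Hamiltonian nor the cavity state is known. With the full dipole (Rabi) coupling, a single expectation value of the qubit, recorded as a function of time, yields the number of modes, every frequency, every coupling strength and the entire multimode density matrix. This holds for each cavity state and almost all values of the parameters. In the rotating-wave limit, process tomography of the qubit still yields the whole Hamiltonian. Of the state, it then yields exactly the matrix elements between photon numbers that differ by at most two.

## I. Introduction

In cavity quantum electrodynamics the qubit is often the only part of the system that can be prepared and read out directly. It is therefore natural to ask how much of the cavity is recorded in the dynamics of the qubit.

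Building on results for finite systems [1, 2], Manikandan, Jagadish and Shaji [3] treated one Jaynes-Cummings mode in an unknown state. Two time derivatives of the qubit's process tomography data gave them the coupling and the variance matrix of the mode. They noted that for several modes these derivatives give only $\sum_j|g_j|^2$, and suggested that higher derivatives would give complete tomography of a single mode.

Other methods for learning a Hamiltonian through a probe usually assume something about the hidden state. It may be initialized [4], maximally mixed [5, 6], a Gibbs state of adjustable temperature [7], or stationary and Gaussian, with a gate applied to the probe during the evolution [8]. Initialization can be avoided for particular spin chains [9]. Heisenberg-limited learning of spin-boson Hamiltonians uses operations on the modes themselves [10].

Methods for learning the state assume a known Hamiltonian. Free Jaynes-Cummings evolution gives the photon statistics and neighbouring coherences [11, 12]. Arbitrary states have been reached with field displacements [13] or a time-dependent coupling [14], and observability criteria exist in finite dimensions [15]. Bosonic systems and state learning are both listed as open directions in Ref. [7].

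In this paper we recover the Hamiltonian and the state together, for any finite number of modes and with no control during the evolution. The state may be mixed, non-Gaussian, entangled between modes, or of infinite energy. Section II treats the full coupling, and Section III checks the key formula against known single-mode results. Section IV treats the rotating-wave model of Ref. [3]. There we obtain every individual coupling, and we show that the suggested complete tomography is impossible. All our results concern exact data; unlike Refs. [6–8, 10], we do not bound the number of measurements.

## II. A qubit coupled to many cavity modes

With $\hbar=1$, the Hamiltonian of a qubit and $M$ modes is

$$
H=\frac a2\sigma_3+\sum_{j=1}^M\omega_jb_j^\dagger b_j+\sigma_1(B+B^\dagger),\qquad B=\sum_jg_j^*b_j, \tag{1}
$$

where $a,\omega_j>0$ and $g_j\in\mathbb C$. We write $N$ for the total photon number and $|\pm\rangle$ for the eigenstates of $\sigma_1$.

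In each run the cavity starts in the same unknown state $\rho$ and the qubit starts in $|+\rangle$. After a time $t$ we measure $\sigma_1$. The data are

$$
f(t)=\operatorname{tr}\big[\sigma_1e^{-iHt}\eta\,e^{iHt}\big],\qquad \eta=|+\rangle\langle+|\otimes\rho. \tag{2}
$$

This is one of the nine functions used in Ref. [3].

Relabelling the modes, or rotating $b_j\to e^{i\phi_j}b_j$ in both $H$ and $\rho$, leaves the data unchanged. We therefore report $\rho$ in the frame where the modes are ordered by frequency and $g_j>0$. A statement holds *generically* if, for Lebesgue-almost every $(\omega,g)$, it holds for all but countably many $a$.

**Theorem 1.** *There is a procedure, whose only input is the function $f$, with the following property. For every $M$ and every density operator $\rho$, it generically returns $M$, $a$, all pairs $(\omega_j,|g_j|)$ and $\rho$. If $H$ is known, then $f$ determines $\rho$ outside an exceptional set of parameters that does not depend on $\rho$.*

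The proof reads the energy levels from the frequencies in $f$, the Hamiltonian from the levels, and the state from the amplitudes.

Let $H|\alpha\rangle=E_\alpha|\alpha\rangle$. Truncations of $\eta$ in this basis converge in trace norm, so $f$ is a uniform limit of trigonometric polynomials. Hence

$$
\hat f(x)=\lim_{T\to\infty}\frac1T\int_0^Tf(t)e^{ixt}dt=\sum_{E_\alpha-E_\beta=x}\langle\beta|\sigma_1|\alpha\rangle\langle\alpha|\eta|\beta\rangle. \tag{3}
$$

We call $x$ a *line* if $\hat f(x)\ne0$.

### The qubit frequency

We have $1-f(t)=2\operatorname{tr}[\rho A_t^\dagger A_t]$, where $A_t=\langle-|e^{-iHt}|+\rangle$. Only the term $a\sigma_3/2$ connects $|+\rangle$ to $|-\rangle$. Duhamel's formula therefore gives $\|A_t\|\le at/2$ and $A_t/t\to-ia/2$ strongly as $t\to0$. For every state,

$$
a^2=2\lim_{t\to0}\frac{1-f(t)}{t^2}. \tag{4}
$$

### The generic spectrum

We exclude resonances by analytic perturbation theory, as was done for control of the Rabi model in Ref. [16]. Put $\lambda_j=g_j/\omega_j$ and $\Delta=\sum_j|g_j|^2/\omega_j$. Discarding a null set, we assume that the $\omega_j$ are linearly independent over $\mathbb Q$ and that the $|\lambda_j|^2$ are algebraically independent over $\mathbb Q$.

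The parity $\Pi=\sigma_3(-1)^N$ commutes with $H$. At $a=0$ the eigenvectors of parity $p=\pm1$ are

$$
|\mathbf n,p\rangle=\frac1{\sqrt2}\Big[|+\rangle D(-\lambda)|\mathbf n\rangle+p(-1)^{|\mathbf n|}|-\rangle D(\lambda)|\mathbf n\rangle\Big], \tag{5}
$$

where $D$ is the displacement operator and $|\mathbf n\rangle$ is a Fock state. Their energies $\mathbf n\cdot\omega-\Delta$ are simple within each parity.

For a self-adjoint operator with compact resolvent plus $a$ times a bounded self-adjoint operator, the eigenvalues and a complete orthonormal set of eigenvectors can be chosen analytic in $a\in\mathbb R$ [17, Theorem VII.3.9]. Applying this within each parity, we keep the labels $\alpha=(\mathbf n,p)$ for all $a$. First-order perturbation theory gives

$$
E_{\mathbf n,p}=\mathbf n\cdot\omega-\Delta+\frac a2\,p(-1)^{|\mathbf n|}e^{-2\sum_j|\lambda_j|^2}\ell_{\mathbf n}+O(a^2),\qquad \ell_{\mathbf n}=\prod_jL_{n_j}(4|\lambda_j|^2), \tag{6}
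$$

where $L_n$ is the Laguerre polynomial. Since $|dE_\alpha/da|\le1/2$, every level lies within $a/2$ of its value at $a=0$.

By a *relation* we mean an equation $\sum_\alpha c_\alpha E_\alpha=0$, with finitely many nonzero integers $c_\alpha$ and $\sum_\alpha c_\alpha=0$. Its *weight* is $\sum_\alpha|c_\alpha|$. The following three properties hold generically.

**(A)** *Every relation satisfies $c_{\mathbf n,+}=c_{\mathbf n,-}$ for all $\mathbf n$, and $\sum_{\mathbf n}c_{\mathbf n,+}\mathbf n=0$. In particular, a nonzero relation has weight at least 8.*

Products of Laguerre polynomials form a basis of the polynomials with rational coefficients, so the numbers $\ell_{\mathbf n}$ are linearly independent over $\mathbb Q$. If $c$ violates the first condition, then $\sum c_\alpha E_\alpha$ has nonzero slope at $a=0$. If it violates only the second, the sum is nonzero at $a=0$. In either case the sum is a nonzero analytic function of $a$ and has countably many zeros. There are only countably many $c$. Finally, $\sum c_{\mathbf n,+}=0$ and $\sum c_{\mathbf n,+}\mathbf n=0$ force $\sum|c_{\mathbf n,+}|\ge4$ unless $c=0$.

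**(B)** *$\langle\beta|\sigma_1|\alpha\rangle\neq0$ whenever $\alpha$ and $\beta$ have opposite parities.*

At $a=0$, the matrix elements of $|+\rangle\langle-|=(\sigma_3-i\sigma_2)/2$ are $\pm\frac12\langle\mathbf m|D(2\lambda)|\mathbf n\rangle$. Up to nonzero factors, these are products of associated Laguerre polynomials at the transcendental points $4|\lambda_j|^2$. They do not vanish, and by analyticity they remain nonzero for all but countably many $a$. Since $\sigma_3$ preserves parity, $\langle\beta|\sigma_2|\alpha\rangle\ne0$ for opposite parities. The claim follows from $[H,\sigma_1]=ia\sigma_2$.

**(C)** *$\langle\alpha|\eta|\beta\rangle\ne0$ for all $\alpha,\beta$.*

At $a=0$ this element is $\frac12\langle\mathbf n|D(\lambda)\rho D(\lambda)^\dagger|\mathbf m\rangle$. As a function of $\lambda$, it is a Fourier transform of the product of the characteristic functions of $\rho$ and $|\mathbf m\rangle\langle\mathbf n|$ [18]. The first factor is bounded, and nonzero near the origin. The second is a nonzero polynomial times a Gaussian. The transform is therefore real-analytic and not identically zero, so it is nonzero for almost every $\lambda$. Analyticity in $a$ finishes the argument.

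Only (C) depends on $\rho$. By (A), distinct ordered pairs of different levels have distinct gaps. As $\sigma_1$ reverses parity, the set of lines is exactly

$$
\mathcal L=\{E_\alpha-E_\beta:\ p_\alpha\ne p_\beta\}.
$$

### From lines to levels

For $d\ne0$, let $\mathcal L_d=\{x\in\mathcal L:x-d\in\mathcal L\}$. We claim that $\mathcal L_d$ is unbounded above if and only if $d$ is a gap between two levels of equal parity.

If $d=E_{\beta'}-E_\beta$ is such a gap, then $\mathcal L_d$ contains $E_\alpha-E_\beta$ for every $\alpha$ of the other parity.

Conversely, suppose $\mathcal L_d$ is unbounded above. Any one of its elements expresses $d$ as a signed sum of four levels; fix this expression. For a large $x\in\mathcal L_d$, write $x=E_\alpha-E_\beta$ and $x-d=E_{\alpha'}-E_{\beta'}$. Subtracting the two expressions for $d$ gives a relation.

Let $\mathbf n$ be whichever of $\mathbf n_\alpha,\mathbf n_{\alpha'}$ has the larger $\mathbf n\cdot\omega$. For large $x$, this label differs from those of $\beta$, $\beta'$ and the four fixed levels. So only $\alpha$, with coefficient $+1$, and $\alpha'$, with coefficient $-1$, can contribute to $c_{\mathbf n,\pm}$. The condition $c_{\mathbf n,+}=c_{\mathbf n,-}$ forces $\alpha=\alpha'$. Then $d=E_{\beta'}-E_\beta$, and $\beta,\beta'$ have equal parity. This proves the claim.

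We thus know the set $\mathcal G$ of all nonzero gaps. Pick any $d=E_\gamma-E_{\gamma'}\in\mathcal G$, and consider the positive $x\in\mathcal G$ with $x-d\in\mathcal G$. Writing $x=E_\alpha-E_\beta$ and $x-d=E_{\alpha'}-E_{\beta'}$, property (A) gives the equality of multisets

$$
\{\alpha,\beta',\gamma'\}=\{\beta,\alpha',\gamma\}.
$$

Either $\alpha=\gamma$, which allows only finitely many positive $x$, or $\alpha=\alpha'$ and $\beta=\gamma'$. Conversely, $E_\alpha-E_{\gamma'}$ qualifies for all but finitely many $\alpha$. Summing $e^{-\zeta x}$ over these $x$, we obtain from the data the function

$$
\tilde Z(\zeta)=e^{\zeta E_{\gamma'}}Z(\zeta)+(\text{an entire function}),\qquad Z(\zeta)=\operatorname{tr}e^{-\zeta H},\quad\operatorname{Re}\zeta>0. \tag{7}
$$

### From levels to the Hamiltonian

We read the parameters from the singularities of $Z$ on the imaginary axis, in the spirit of wave-trace formulas [19]. The starting point is the usual expansion in spin flips [20, 21].

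The Dyson series of $e^{-\zeta H}$ in $a$ converges in trace norm, and only even orders $k$ contribute to the trace. At order $k$, the value $s(u)=\pm1$ of $\sigma_1$ flips at points $0<u_1<\dots<u_k<1$.

For real $\zeta$ and $x=\zeta\omega_j$, Wick's theorem gives the trace over mode $j$ as

$$
\frac1{1-e^{-x}}\exp\Big[x^2|\lambda_j|^2\sum_{m\in\mathbb Z}\frac{|s_m|^2}{x+2\pi im}\Big].
$$

Here $s_m$ are the Fourier coefficients of $s$, and $1/(x+2\pi im)$ are those of the propagator $e^{-xu}/(1-e^{-x})$. We have $\sum_m|s_m|^2=1$ and $\pi|m||s_m|=|v_m|$, where

$$
v_m=\sum_{l=1}^k(-1)^le^{2\pi imu_l}.
$$

Pairing $m$ with $-m$, the exponent becomes $x|\lambda_j|^2-Q_j$, with

$$
Q_j=4|\lambda_j|^2\sum_{m\ge1}|v_m|^2\Big[\frac1{\zeta\omega_j+2\pi im}+\frac1{\zeta\omega_j-2\pi im}\Big]. \tag{8}
$$

By analytic continuation, for all $\operatorname{Re}\zeta>0$,

$$
Z=Z_0\Big[1+\sum_{k=2,4,\dots}\Big(\frac{a\zeta}2\Big)^kI_k\Big],\qquad Z_0=\frac{2e^{\zeta\Delta}}{\prod_j(1-e^{-\zeta\omega_j})},\qquad I_k=\int_{u_1<\dots<u_k}e^{-\sum_jQ_j}\,d^ku. \tag{9}
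$$

Every term in Eq. (8) has nonnegative real part. Hence $|I_k|\le1/k!$ and $|Z|\le|Z_0|\cosh(a|\zeta|/2)$. It follows that $Z(\epsilon+iT)$ stays bounded as $\epsilon\to0^+$, unless $T$ is a multiple of one of the periods $T_j=2\pi/\omega_j$.

Now take $\zeta=\epsilon+iT_j$. Because the frequency ratios are irrational, exactly one term of $\sum_iQ_i$ is singular as $\epsilon\to0$, namely

$$
4|\lambda_j|^2|v_1|^2/(\epsilon\omega_j).
$$

The sum of the other terms is continuous in $(\epsilon,u)$ down to $\epsilon=0$, and has nonnegative real part.

For $k=2$, the integrand depends only on $r=u_2-u_1$, the measure is $(1-r)\,dr$, and $|v_1|^2=4\sin^2\pi r$. The nonsingular terms vanish at $r=0$, and the endpoint $r=1$ contributes only $O(\epsilon)$. Laplace's method gives

$$
I_2=\frac{\sqrt{\epsilon\,\omega_j}}{8\sqrt\pi\,|\lambda_j|}+o(\sqrt\epsilon).
$$

For $k\ge4$, write $|v_1|=|e^{2\pi iu_1}-w|$, where $w$ depends on $u_2,\dots,u_k$. For fixed $C>0$, the integral

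$$
\int_0^1\exp\big(-C|e^{2\pi iu_1}-w|^2/\epsilon\big)\,du_1
$$

is $O(\sqrt\epsilon)$ uniformly in $w$, and is exponentially small if $|w|\ne1$. Since $w$ is a sum of at least three phases, $|w|\ne1$ almost everywhere. The remaining variables fill a volume $1/(k-1)!$. By dominated convergence, all the terms with $k\ge4$ together contribute $o(\sqrt\epsilon)$ to the bracket in Eq. (9).

The product $\epsilon\,e^{\zeta E_{\gamma'}}Z_0$ equals $K_j+O(\epsilon)$ for a constant $K_j\ne0$, and the entire function in Eq. (7) is bounded near $iT_j$. Therefore

$$
\boxed{\;\epsilon\,\tilde Z(\epsilon+iT_j)=K_j\Big[1-\frac{\pi^{3/2}a^2}{8|g_j|\sqrt{\omega_j}}\sqrt\epsilon+o(\sqrt\epsilon)\Big].\;} \tag{10}
$$

Consider the set of $T>0$ at which $\tilde Z(\epsilon+iT)$ is unbounded as $\epsilon\to0^+$. It contains every $T_j$ and consists of multiples of them. The $T_j$ are exactly those members that are not proper integer multiples of another member. This fixes $M$ and every $\omega_j$. The coefficient of $\sqrt\epsilon$ in Eq. (10), together with Eq. (4), then fixes every $|g_j|$.

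### The state

Once $H$ is known, Eq. (3) with (A) and (B) gives $\langle\alpha|\eta|\beta\rangle$ for all pairs of opposite parity. These elements make up the operator $(\eta-\Pi\eta\Pi)/2$. Since $\Pi$ exchanges $|+\rangle$ and $|-\rangle$, we have $\langle+|\Pi\eta\Pi|+\rangle=0$. Hence

$$
\boxed{\;\rho=2\sum_{p_\alpha\ne p_\beta}\frac{\hat f(E_\alpha-E_\beta)}{\langle\beta|\sigma_1|\alpha\rangle}\,\langle+|\alpha\rangle\langle\beta|+\rangle.\;} \tag{11}
$$

The series converges in trace norm under energy truncation. Property (C) was not used in this step, so Eq. (11) holds for all states at once. This proves Theorem 1. ∎

Under a mild condition on the state, the derivatives at $t=0$ already contain all of this information. Suppose that $\operatorname{tr}[\rho e^{\kappa N}]<\infty$ for some $\kappa>0$, as for Gaussian, Fock and cat states. Let $P_n$ project onto $N=n$. Since $H$ adds at most one photon, $\|H^kP_n\|\le C^k(n+1)\cdots(n+k)$ for some constant $C$. In Hilbert-Schmidt norm, for small $t>0$,

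$$
\sum_k\frac{t^k}{k!}\|H^k\eta^{1/2}\|_2\le\sum_n(1-Ct)^{-n-1}\|P_n\eta^{1/2}\|_2<\infty.
$$

Thus $e^{-iHt}\eta^{1/2}$, and with it $f$, is real-analytic on the whole time axis. The Taylor coefficients of $f$ at $t=0$, or its values on any interval, then determine it.

## III. Single-mode example

For one mode, Boutet de Monvel and Zielinski [22] showed that the large eigenvalues determine the parameters. With $\omega=1$ and $g>0$, their result for the two parities is

$$
E_{n,\pm}=n-g^2\pm\delta_n+O(n^{-1/2+\xi}),\qquad \delta_n=(-1)^n\frac a2\,\frac{\cos(4g\sqrt n-\pi/4)}{\sqrt{2\pi g}\;n^{1/4}},
$$

for every $\xi>0$. This gives an informal check on the constant in Eq. (10), which the proof does not need.

Ignore the remainder and set $\zeta=\epsilon+2\pi i$. Relative to $a=0$, each pair of levels acquires the factor $\cos2\pi\delta_n\simeq1-2\pi^2\delta_n^2$. The local average of $\delta_n^2$ is $a^2/(16\pi g\sqrt n)$, and $\epsilon\sum_ne^{-\epsilon n}n^{-1/2}\simeq\sqrt{\pi\epsilon}$. The relative correction to $Z$ is therefore $-\pi^{3/2}a^2\sqrt\epsilon/(8g)$, in agreement with Eq. (10).

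With several incommensurate modes the mean level spacing tends to zero. Equation (10) needs no asymptotics for individual levels, and it isolates each mode at its own period.

## IV. Rotating-wave limit

Dropping the counter-rotating terms and a constant gives the multimode Jaynes-Cummings Hamiltonian

$$
H=a\sigma_+\sigma_-+\sum_j\omega_jb_j^\dagger b_j+V,\qquad V=\sigma_+B+\sigma_-B^\dagger. \tag{12}
$$

The data are now the full qubit process

$$
\Phi_t(\tau)=\operatorname{tr}_{\rm cav}\big[e^{-iHt}(\tau\otimes\rho)e^{iHt}\big].
$$

It is measured with four input states, one more than in Ref. [3], and extends linearly to all $2\times2$ matrices $\tau$. Lines and relations are defined as before.

**Theorem 2.** *There is a procedure, whose only input is $\Phi_t$, that for every $M$ and every $\rho$ generically returns $M$, $a$, all pairs $(\omega_j,|g_j|)$, and all blocks $P_n\rho P_m$ with $|n-m|\le2$. For no values of the parameters does $\Phi_t$ depend on any other block.*

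The last statement follows from conservation of $\mathcal N=N+\sigma_+\sigma_-$. An evolved qubit observable changes $\mathcal N$ by at most one, so its matrix elements between qubit states change $N$ by at most two. For instance, the single-mode states $(|0\rangle+e^{i\phi}|3\rangle)/\sqrt2$ give identical data for all $\phi$. No number of derivatives can therefore yield $\langle b^3\rangle$ in this model, whereas Theorem 1 distinguishes all these states.

For the rest of the proof, let $H_n$ be the restriction of $H$ to the sector $\mathcal N=n$, and let $\Lambda_n$ be its spectrum. The sector has dimension

$$
D_n=d_n+d_{n-1},\qquad d_n=\binom{n+M-1}{n},\quad d_{-1}=0.
$$

In particular $H_0=0$. We put $q_n=\operatorname{tr}P_n\rho$.

### The generic spectrum

Treat $a,\omega_j,g_j,g_j^*$ as independent complex variables. As in the work of Bender and Wu [23], continuation around a loop in parameter space can permute the levels.

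**Lemma.** *For any finite set of sectors, loops along which these sectors have simple spectra produce every combination of permutations within the sectors.*

*Proof.* At $g=0$ the levels are single-valued linear functions of the parameters. We label them by the bare states $(\uparrow,\mathbf n)$ and $(\downarrow,\mathbf n)$.

Fix $j$ and rationally independent real frequencies. For small $\kappa$, set

$$
a=\omega_j+\kappa^2y,\qquad g_j=g_j^*=\kappa^2h_j,\qquad g_i=g_i^*=\kappa h_i\quad(i\ne j).
$$

Choose the $h_i>0$ so that the numbers $\chi_i=h_i^2/(\omega_j-\omega_i)$, $i\ne j$, are rationally independent.

At $\kappa=0$, the only degeneracies within a sector are the pairs $\{(\uparrow,\mathbf n),(\downarrow,\mathbf n+\mathbf e_j)\}$. Degenerate perturbation theory gives, at order $\kappa^2$, the effective matrix

$$
\begin{pmatrix}y+\sum_{i\ne j}\chi_i(n_i+1)&h_j\sqrt{n_j+1}\\ h_j\sqrt{n_j+1}&-\sum_{i\ne j}\chi_in_i\end{pmatrix}.
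$$

The squared splitting of the pair is holomorphic in $y$. After division by $\kappa^4$, it converges locally uniformly to

$$
\Big[y+\sum_{i\ne j}\chi_i(2n_i+1)\Big]^2+4h_j^2(n_j+1).
$$

The zeros of these polynomials are simple, and different $\mathbf n$ have different zeros. By Hurwitz's theorem, for small $\kappa$ a small circle in $y$ encloses one simple zero for a chosen pair and none for the others. Going around this circle exchanges that pair alone.

The circle can be joined to $g=0$ within a neighbourhood where each pair stays isolated from the other levels. The exchange is therefore the transposition of $(\uparrow,\mathbf n)$ and $(\downarrow,\mathbf n+\mathbf e_j)$. As $j$ and $\mathbf n$ vary, these transpositions connect all bare states of a sector, so they generate its symmetric group. ∎

Consider a polynomial in finitely many levels $E_\alpha$ and the matrix elements of their eigenprojections $\mathcal P_\alpha$. If it vanishes identically, the Lemma shows that it does so after any relabelling within sectors. If it does not, its product over all relabellings is a nonzero rational function of the parameters, so it is generically nonzero. This gives three generic properties.

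**(A′)** *There is no nonzero relation of weight at most 6.*

Suppose such a relation holds identically. Transposing two levels of a sector and subtracting shows that $c$ is constant on each sector. The positive and negative parts of $c$ each have weight at most 3, while $D_n\ge2$ for $n\ge1$. So each part contains at most one sector with $n\ge1$, and contains it once. The relation then reads $\operatorname{tr}H_n=\operatorname{tr}H_{n'}$ with $n\ne n'$. This is impossible, because $\operatorname{tr}H_n$ increases strictly with $n$.

**(B′)** *$\langle\beta|\sigma_-|\alpha\rangle\ne0$ for all $\alpha$ in sector $n+1$ and $\beta$ in sector $n$.*

The quantities $\operatorname{tr}[\mathcal P_\beta\sigma_-\mathcal P_\alpha\sigma_+]$ sum to $d_n$. They cannot all vanish identically, so none does.

**(C′)** *If $q_n>0$, every element of $\Lambda_{n+1}-\Lambda_n$ is a line of $C(t)=\operatorname{tr}[\sigma_-\Phi_t(\sigma_+)]$. Every gap within sector $n+1$ or sector $n$ is a line of one of the population signals $\operatorname{tr}[\sigma_3\Phi_t(\tau)]$, with $\tau=|{\uparrow}\rangle\langle{\uparrow}|$ or $|{\downarrow}\rangle\langle{\downarrow}|$.*

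The amplitudes $\operatorname{tr}[\mathcal P_\beta\sigma_-\mathcal P_\alpha(\sigma_+\otimes\rho)]$ sum to $q_n$, so the previous argument applies. If one population amplitude at a nonzero gap vanished identically, all such amplitudes in that sector would. The sector's contribution would then be constant in time. But its second derivative at $t=0$ is $-4\operatorname{tr}[BB^\dagger P_n\rho P_n]$ for the first input and $4\operatorname{tr}[B^\dagger BP_n\rho P_n]$ for the second. The former is nonzero, and the latter is a nonzero polynomial in $g,g^*$ when $n\ge1$. Sector 0 has no gaps.

### From lines to levels

The lines of $C$ form the union of the sets $\Lambda_{n+1}-\Lambda_n$ with $q_n>0$. Join two of them when their difference is a nonzero population line.

By (A′) and (C′), $E_\alpha-E_\beta$ and $E_{\alpha'}-E_{\beta'}$ are joined exactly when $\alpha=\alpha'$ or $\beta=\beta'$. Each connected component of this graph is therefore a single set $\Lambda_{n+1}-\Lambda_n$. It is a $D_{n+1}\times D_n$ grid whose maximal cliques are its rows and columns.

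Choose any component, with amplitudes $A_x$. Its contribution to $C(t)$ has value $q_n$ and derivative $-iaq_n$ at $t=0$. Hence

$$
q_n=\sum_xA_x,\qquad a=\frac1{q_n}\sum_xxA_x.
$$

There are three cases.

*The component is a complete graph.* Then $n=0$, and the standard one-excitation resolvent gives

$$
\sum_x\frac{A_x/q_0}{E-x}=\Big[E-a-\sum_j\frac{|g_j|^2}{E-\omega_j}\Big]^{-1}.
$$

The poles and residues of the bracket give $M$, $\omega_j$ and $|g_j|$.

*The component is a $2\times2$ grid.* Then $M=1$ and $n\ge1$. The mean of the four lines is $\omega$. The grid spacings are $\Omega_n<\Omega_{n+1}$, where $\Omega_n^2=(\omega-a)^2+4n|g|^2$. Thus $4|g|^2=\Omega_{n+1}^2-\Omega_n^2$.

*The grid is larger.* Then $M\ge2$ and $n\ge1$. In this range $D_n$ increases strictly with both $n$ and $M$, while

$$
\frac{D_{n+1}}{D_n}=\Big(1+\frac2{2n+M-1}\Big)\frac{n+M-1}{n+1}
$$

decreases strictly with $n$ and increases strictly with $M$. The shape of the grid therefore fixes $n$ and $M$. The two maximal cliques through a line $E_\alpha-E_\beta$ are $\Lambda_{n+1}-E_\beta$, which is the larger, and $E_\alpha-\Lambda_n$. They give $\Lambda_n$ and $\Lambda_{n+1}$ up to a common shift. It remains to solve the inverse problem for these two spectra.

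### From two sectors to the Hamiltonian

Put $K=H-a\mathcal N=\sum_j\varpi_jb_j^\dagger b_j+V$, with detunings $\varpi_j=\omega_j-a$, and define

$$
S_k=\sum_j\varpi_j^k,\qquad \mu_k=\sum_j|g_j|^2\varpi_j^k.
$$

We know the spectra of $K_n$ and $K_{n+1}$ up to a common shift $h$. The mean of the shifted spectrum of $K_n$ is $h+\bar N_nS_1/M$, where $\bar N_n\in(n-1,n)$ is the known mean photon number of the sector. The two means thus fix $h$ and $S_1$.

For the higher moments, expand $\operatorname{tr}[z^{\mathcal N}e^{-\zeta K}]$ in $V$, as a formal series in $z$ and $\zeta$. The first terms are

$$
\Xi\Big[1+z+\zeta^2\sum_j|g_j|^2\sum_{r\ge1}z^r\int_0^1e^{-\zeta(r-1+u)\varpi_j}du+O(V^4)\Big], \tag{13}
$$

where

$$
\Xi=\prod_j\frac1{1-ze^{-\zeta\varpi_j}}=(1-z)^{-M}\exp\Big[\sum_{k\ge1}\frac{(-\zeta)^k}{k!}S_k\sum_{r\ge1}r^{k-1}z^r\Big].
$$

By Wick's theorem, each higher term is $\Xi$ times a sum of integrals of products of at least two contractions. Each contraction is linear in the $\mu_l$. So the coefficient of $\zeta^k$ is a homogeneous polynomial of degree $k$, if we assign degree $l$ to $S_l$ and degree $l+2$ to $\mu_l$. Its terms linear in $S_k$ and $\mu_{k-2}$ come only from the part displayed in Eq. (13).

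Using $\int_0^1(r-1+u)^{k-2}du=[r^{k-1}-(r-1)^{k-1}]/(k-1)$, we find for $k\ge2$

$$
\operatorname{tr}K_n^k=(w_n+w_{n-1})S_k+k(w_n-w_{n-1})\mu_{k-2}+R_{n,k}, \tag{14}
$$

$$
\sum_nw_nz^n=(1-z)^{-M}\sum_{r\ge1}r^{k-1}z^r.
$$

Here $R_{n,k}$ is a polynomial in $S_1,\dots,S_{k-1}$ and $\mu_0,\dots,\mu_{k-3}$, with coefficients fixed by $n$, $M$ and $k$.

Equation (14) for sectors $n$ and $n+1$ is a linear system for $S_k$ and $\mu_{k-2}$. Its determinant is $2k(w_{n-1}w_{n+1}-w_n^2)$, and we show that this is never zero.

If $y_1,y_2,\dots$ is positive and log-concave, its partial sums $Y_n$, with $Y_0=0$, satisfy

$$
Y_n^2-Y_{n-1}Y_{n+1}=y_1y_n+\sum_{r=1}^{n-1}(y_{r+1}y_n-y_ry_{n+1})>0.
$$

The sequence $w$ comes from the log-concave sequence $r^{k-1}$ by $M$ partial summations. It is therefore strictly log-concave, and the determinant is nonzero.

Induction on $k$ now gives $S_1,\dots,S_M$ and $\mu_0,\dots,\mu_{M-1}$. Newton's identities give the $\varpi_j$, which are generically distinct. A Vandermonde system then gives every $|g_j|^2$.

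### The state

With $H$ known, (A′) and (B′) show that the lines of $\operatorname{tr}[\sigma_-\Phi_t(\tau)]$ determine the whole block of $\tau\otimes\rho$ from sector $n$ to sector $n+1$. The choices

$$
\tau=|{\uparrow}\rangle\langle{\downarrow}|,\qquad|{\downarrow}\rangle\langle{\downarrow}|,\qquad|{\downarrow}\rangle\langle{\uparrow}|
$$

give $P_n\rho P_n$, $P_{n+1}\rho P_n$ and $P_{n+1}\rho P_{n-1}$, respectively. Taking adjoints completes the proof of Theorem 2. ∎

## V. Conclusion

For each cavity state and generic parameters, one freely evolving qubit determines the number of modes it is coupled to, together with all their frequencies and couplings. With the full coupling, a single time trace also determines the whole state. In the rotating-wave limit the recoverable part of the state is exactly five block diagonals. This includes the variance matrix, and it is the whole state whenever $\rho$ commutes with the total photon number.

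Some exceptional parameters are unavoidable, since two modes of equal frequency always contain a combination that decouples from the qubit. When the Hamiltonian is unknown, our exceptional set may also depend on the state. Two systems outside the exceptional set that give the same data are identical up to the order and phases of the modes. We have not excluded that an exceptional system imitates one of them.

The reconstruction assumes a closed system and exact data, and the steps that test equalities between frequencies are not robust to noise as they stand. Error bounds for finite data and the effect of cavity damping remain open.
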